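\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}


\begin{document}

\title[Branching diffusions in periodic media: short proofs]{Short proofs of the kernel and moment asymptotics for branching diffusions in periodic media}
\author{Claude}
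\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Hebbar, Koralov and Nolen on branching diffusions with periodic coefficients. These are the sharp asymptotics of the transition kernel up to distances linear in time, intermittency of the local number of particles at such distances, and convergence of all moments at sub-linear distances from the bulk. The kernel asymptotics is derived from the positivity of the kernel at time one, without homogenization or spectral analysis of complex operators. The results on moments share one a priori bound. The argument also gives closed formulas for the growth rates of the moments and for the regions free of intermittency.
\end{abstract}

\maketitle

\section{Introduction}

Let particles $Y_1(t),Y_2(t),\dots$ move independently in $\R^d$, each following the equation
\[
dY=b(Y)\,dt+\sigma(Y)\,dW .
\]
A particle at $x$ splits in two at rate $\alpha(x)\ge0$ and dies at rate $\beta(x)\ge0$. Its offspring start from the place of the split and obey the same rules. The functions $b,\sigma,\alpha,\beta$ are Lipschitz and $\Z^d$-periodic, and $a=\sigma\sigma^*$ is positive definite and of class $C^1$.

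Hebbar, Koralov and Nolen \cite{HKN} described the moments of the number of particles in a moving unit cube when this process is super-critical. If the cube leaves the bulk of the population at a sub-linear rate, all normalized moments converge. If it leaves at a linear rate, some moment grows exponentially faster than the corresponding power of the mean. Our purpose is to prove these results, in full, by a much shorter route.

The basic object is the transition kernel $u$. For a process started from one particle at $x$, and for $f\geq 0$,
\[
P_tf(x):=\E_x\sum_j f(Y_j(t))=\int_{\R^d}u(t,x,y)f(y)\,dy .
\]
The kernel is the fundamental solution of $\partial_tu=\cL_xu$, where
\[
\cL=\frac12\sum_{j,l=1}^d a_{jl}\,\partial_j\partial_l+b\cdot\nabla+\alpha-\beta .
\]
Everything else depends on the asymptotics of $u$ for $\|y-x\|=O(t)$.

To find this asymptotics, we regard $u(t,x,y+m)e^{\zeta\cdot m}$ as a measure on the lattice of $m\in\Z^d$. Its Laplace transform is a heat kernel on the torus, whose long-time behavior follows from Doeblin's argument. Its Fourier transform has a Gaussian bound at all frequencies at once, because in one unit of time a fixed amount of mass is shared between neighboring cells. The first fact gives the limit of the integrand in the Fourier inversion formula, and the second dominates it.

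The kernel asymptotics was proved in dimension one by Tsuchida \cite{Ts}. In general it was announced by Agmon in a 2007 lecture and proved in \cite{HKN}; two-sided bounds are due to Norris \cite{No}. The proof in \cite{HKN} combines homogenization, the spectral method of \cite{HH}, a separate study of the peripheral spectrum of the Fourier operators, and Gaussian and Schauder estimates. For $\cL=\frac12\Delta+V$, Liu, Tran and Yu \cite[Appendix~A]{LTY} recently gave another proof, based on a Doob transform and a Bloch--Floquet decomposition. We use the Bloch--Floquet transform too, but we never study a spectrum at non-zero frequency. Intermittency was first shown by Koralov and Molchanov \cite{KM}, for Brownian particles with a constant branching rate.

Section~\ref{s:kernel} presents the asymptotics of the kernel. Section~\ref{s:branch} states the three theorems on moments and discusses the origin of the ideas used here. The remaining proofs occupy Sections~\ref{s:prop}--\ref{s:conv}. Theorems~\ref{t:kernel}, \ref{t:inter}, \ref{t:total} and \ref{t:bulk} carry the same numbers as in \cite{HKN}. No result of that paper is used.

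\section{Asymptotics of the transition kernel}\label{s:kernel}

We take for granted the classical short-time theory \cite[Chapters 1 and 2]{Fr}. The kernel $u$ is continuous and strictly positive for $t>0$, it satisfies the Chapman--Kolmogorov equation, and
\begin{equation}\label{e:short}
u(t,x,y)\le C_T\,t^{-d/2}e^{-\|y-x\|^2/(C_Tt)},\qquad 0<t\le T .
\end{equation}
Also, $u(t,x+m,y+m)=u(t,x,y)$ for $m\in\Z^d$. For $\eta\in\C^d$, put
\begin{equation}\label{e:K}
K_\eta(t,x,y)=\sum_{m\in\Z^d}u(t,x,y+m)\,e^{\eta\cdot(y+m-x)} .
\end{equation}
By \eqref{e:short}, the series converges locally uniformly, together with its derivatives in $\eta$. The sum is periodic in $x$ and in $y$, and it satisfies the Chapman--Kolmogorov equation on $\T^d=\R^d/\Z^d$. It is the heat kernel on $\T^d$ of the operator $e^{-\eta\cdot x}\cL\,e^{\eta\cdot x}$.

For $\zeta\in\R^d$, let $\mu(\zeta)$ be the principal periodic eigenvalue of $e^{-\zeta\cdot x}\cL\,e^{\zeta\cdot x}$. Let $\ph_\zeta$ and $\ph^*_\zeta$ be the positive eigenfunctions of this operator and of its adjoint, normalized by $\int_{\T^d}\ph_\zeta\ph^*_\zeta=\int_{\T^d}\ph^*_\zeta=1$. Thus
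\begin{equation}\label{e:eig}
\begin{aligned}
\int_{\T^d}K_\zeta(t,x,y)\ph_\zeta(y)\,dy&=e^{t\mu(\zeta)}\ph_\zeta(x),\\
\int_{\T^d}\ph^*_\zeta(x)K_\zeta(t,x,y)\,dx&=e^{t\mu(\zeta)}\ph^*_\zeta(y).
\end{aligned}
\end{equation}
The properties of these objects needed below are well known (see \cite[Chapter~8]{Pi}), and we include the short arguments.

By the Krein--Rutman theorem \cite{KR}, an integral operator on $C(\T^d)$ with a continuous, strictly positive kernel has exactly one eigenvalue with a positive eigenfunction, and this eigenvalue is algebraically simple. Apply this to the compact operator with kernel $K_\zeta(1,\cdot,\cdot)$ and to its transpose, both of which are smooth in $\zeta$. By simplicity and the implicit function theorem, the eigenvalue and the normalized eigenfunctions continue smoothly in $\zeta$. The continued eigenfunctions stay positive, so they are the principal ones. Hence $\mu$ is smooth, and $\ph_\zeta,\ph^*_\zeta\in C(\T^d)$ depend continuously on $\zeta$. For bounded $\zeta$, the eigenfunctions therefore lie between two positive constants, and \eqref{e:eig} gives
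\begin{equation}\label{e:exp}
\int_{\R^d}u(t,x,y)e^{\zeta\cdot y}\,dy\le C_R\,e^{t\mu(\zeta)+\zeta\cdot x},\qquad t>0,\quad \|\zeta\|\le R .
\end{equation}

Next, fix $A>0$ and $\zeta\neq0$. On the unit ball centered at $x+(A+1)\zeta/\|\zeta\|$, we have $\zeta\cdot(y-x)\ge A\|\zeta\|$, and $u(1,x,y)$ has a positive lower bound independent of $x$ and $\zeta$. So $\int_{\T^d}K_\zeta(1,x,y)\,dy\ge c_Ae^{A\|\zeta\|}$. Integrating against $\ph^*_\zeta(x)$ gives $e^{\mu(\zeta)}\ge c_Ae^{A\|\zeta\|}$. Since $A$ is arbitrary,
\begin{equation}\label{e:super}
\mu(\zeta)/\|\zeta\|\to\infty\quad\text{as }\|\zeta\|\to\infty .
\end{equation}

The following proposition is proved in Section~\ref{s:prop}.

\begin{proposition}\label{p:llt}
Fix $R>0$.
\begin{itemize}
\item[(a)] There is $C$ such that, for $\|\zeta\|\le R$, $t\ge1$ and all $x,y\in\R^d$,
\[
u(t,x,y)\le C\,t^{-d/2}e^{t\mu(\zeta)-\zeta\cdot(y-x)} .
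\]
\item[(b)] The matrix $D^2\mu(\zeta)$ is positive definite for every $\zeta$. If $y=x+t\nabla\mu(\zeta)$, then, as $t\to\infty$, uniformly in $x\in\R^d$ and $\|\zeta\|\le R$,
\[
u(t,x,y)=(2\pi t)^{-d/2}\det[D^2\mu(\zeta)]^{-1/2}\,e^{t\mu(\zeta)-\zeta\cdot(y-x)}\,\ph_\zeta(x)\ph^*_\zeta(y)\,(1+o(1)).
\]
\end{itemize}
\end{proposition}

Let $\Phi(\bv)=\sup_\zeta\,(\zeta\cdot\bv-\mu(\zeta))$ be the Legendre transform of $\mu$. Since $D^2\mu>0$ and \eqref{e:super} holds, $\nabla\mu$ is a diffeomorphism of $\R^d$ with inverse $\nabla\Phi$. The supremum is attained only at $\zeta=\nabla\Phi(\bv)$, and at this point
\begin{equation}\label{e:leg}
\Phi(\bv)=\zeta\cdot\bv-\mu(\zeta),\qquad D^2\Phi(\bv)=[D^2\mu(\zeta)]^{-1}.
\end{equation}

\begin{theorem}\label{t:kernel}
Fix $L>0$ and write $\hat\zeta=\nabla\Phi(\frac{y-x}t)$. As $t\to\infty$, uniformly in $\|y-x\|\le Lt$,
\[
u(t,x,y)=(2\pi t)^{-d/2}\det\Big[D^2\Phi\Big(\frac{y-x}{t}\Big)\Big]^{1/2}e^{-t\Phi(\frac{y-x}t)}\,\ph_{\hat\zeta}(x)\ph^*_{\hat\zeta}(y)\,(1+o(1)).
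\]
\end{theorem}

\begin{proof}
The vectors $\hat\zeta$ stay bounded and satisfy $y=x+t\nabla\mu(\hat\zeta)$. Apply Proposition~\ref{p:llt}(b) and \eqref{e:leg}.
\end{proof}

We write $\mu_0=\mu(0)$. The \emph{effective drift} $\bar\bv=\nabla\mu(0)$ is the unique minimizer of $\Phi$, and $\Phi(\bar\bv)=-\mu_0$.

\section{Moments of a super-critical branching process in periodic media}\label{s:branch}

In this section, and in Sections~\ref{s:inter} and \ref{s:conv}, the process is super-critical: $\mu_0>0$. Let $n^y(t,x)$ be the number of particles in the cube $\cQ_y=y+[0,1)^d$ at time $t$, for the process started from one particle at $x$. Let $N(t,x)$ be the total number of particles.

\subsection{Intermittency at linear distances}

\begin{theorem}\label{t:inter}
Let $x\in[0,1)^d$.
\begin{itemize}
\item[(a)] For every integer $k\ge0$ and every $\bv\in\R^d$, the limit
\[
\gamma_k(\bv)=\lim_{t\to\infty}\frac1t\ln\E\big(n^{t\bv}(t,x)^k\big)
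\]
exists and is finite. We have $\gamma_0=0$, $\gamma_1=-\Phi$ and, for $k\ge2$,
\begin{equation}\label{e:rec}
\gamma_k(\bv)=\sup_{w\in\R^d,\ \tau\in(0,1)}\Big[\tau\gamma_{k-1}\Big(\frac{\bv-w}\tau\Big)+\tau\gamma_1\Big(\frac{\bv-w}\tau\Big)+(1-\tau)\gamma_1\Big(\frac w{1-\tau}\Big)\Big].
\end{equation}
Moreover, for $k\ge1$,
\begin{equation}\label{e:closed}
\gamma_k(\bv)=\min_{\zeta\in\R^d}\big[\max\{\mu(k\zeta),\,k\mu(\zeta)\}-k\zeta\cdot\bv\big].
\end{equation}
\item[(b)] For $k\ge1$, let $G_k=\{\bv:\gamma_1(\bv)\ge0,\ \gamma_k(\bv)=k\gamma_1(\bv)\}$. Each $G_k$ is closed and contains a ball of positive radius centered at $\bar\bv$. Also $G_{k+1}\subseteq G_k$ and $\bigcap_kG_k=\{\bar\bv\}$. Moreover, for $k\ge2$,
\begin{equation}\label{e:G}
G_k=\{\nabla\mu(\zeta):\ \zeta\in\R^d,\ \mu(k\zeta)\le k\mu(\zeta)\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Formulas \eqref{e:closed} and \eqref{e:G} do not appear in \cite{HKN}. They solve the recursion \eqref{e:rec}, and they reduce part (b) to a few lines. For Brownian particles with constant $\alpha$ and $\beta=0$, we have $\mu(\zeta)=\alpha+\|\zeta\|^2/2$, so $G_k$ is the closed ball of radius $\sqrt{2\alpha/k}$ about the origin.
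\end{remark}

\subsection{The total number of particles}
Let $f_1=\ph_0$ and, for $k\ge2$,
\begin{equation}\label{e:fk}
f_k(x)=\sum_{i=1}^{k-1}\binom ki\int_0^\infty\!\!\int_{\T^d}e^{-k\mu_0s}\alpha(z)f_i(z)f_{k-i}(z)\,K_0(s,x,z)\,dz\,ds .
\end{equation}
Recall that $K_0$ is the heat kernel of $\cL$ on the torus.

\begin{theorem}\label{t:total}
For each $k\ge1$, the function $f_k$ is finite, and
\[
\lim_{t\to\infty}e^{-k\mu_0t}\,\E\big(N(t,x)^k\big)=f_k(x)
\]
uniformly in $x\in[0,1)^d$. For each $x$, exactly one probability distribution on $\R$ has the moments $f_1(x),f_2(x),\dots$.
\end{theorem}

\subsection{The number of particles near the bulk}
Let
\[
g(t,y)=(2\pi t)^{-d/2}\det[D^2\Phi(\bar\bv)]^{1/2}e^{-t\Phi(\bar\bv+y/t)} .
\]

\begin{theorem}\label{t:bulk}
Let $r(t)=o(t)$. For each $k\ge1$, uniformly in $x\in[0,1)^d$ and $\|y\|\le r(t)$,
\[
\lim_{t\to\infty}\frac{\E\big(n^{y+\bar\bv t}(t,x)^k\big)}{g(t,y)^k}=f_k(x).
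\]
\end{theorem}

\subsection{Discussion}
The ingredients of our proofs have a long history. The exponential change of measure goes back to Cram\'er and is also the first step in \cite{HKN}. Chaganty and Sethuraman \cite{CS} derive sharp large deviations from a moment generating function and a bound on a characteristic function, and we follow that scheme. The passage from real to imaginary arguments is the continuity theorem of Curtiss \cite{Cu}. Norm bounds for Fourier operators of uniformly elliptic Markov chains are central in the work of Dolgopyat and Sarig \cite{DS}. Inequality \eqref{e:contr} below is an elementary relative of those bounds, available here after a single step.

The moment equation \eqref{e:mom} is standard; see \cite{HR,GHK} for general versions. Limits of the type in Theorem~\ref{t:total} are obtained for general branching Markov processes in \cite{GHK}. The pattern of an a priori bound followed by a limit in Duhamel's formula is used by Hebbar and Koralov \cite{HK} for compactly supported branching rates. The comparison of $\mu(k\zeta)$ with $k\mu(\zeta)$ is familiar from the $L^p$ theory of additive martingales \cite{Big,HaH}, although we have not seen \eqref{e:closed} or \eqref{e:G} stated for periodic media. For the related question of the shape of the particle cloud, see \cite{AAL,Ar}.

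The gain in Theorem~\ref{t:inter} comes from bounding the $k$-th moment above with an exponential weight, and below by Jensen's inequality at one intermediate time. The two bounds are dual to each other. This replaces the correlation functions, the inductive Laplace asymptotics and the analysis of the variational problem in \cite{HKN}.

\section{Proof of Proposition \ref{p:llt}}\label{s:prop}

\begin{lemma}\label{l:two}
For each $R>0$ there are $C,c>0$ such that, for $\|\zeta\|\le R$, $t\ge1$, $x,y\in\R^d$ and $\theta\in[-\pi,\pi]^d$,
\begin{align}
\big|e^{-t\mu(\zeta)}K_\zeta(t,x,y)-\ph_\zeta(x)\ph^*_\zeta(y)\big|&\le Ce^{-ct},\label{e:real}\\
\big|e^{-t\mu(\zeta)}K_{\zeta+\ii\theta}(t,x,y)\big|&\le Ce^{-ct\|\theta\|^2}.\label{e:imag}
\end{align}
\end{lemma}

\begin{proof}
The constants below are uniform in $\|\zeta\|\le R$. By periodicity, we may take $x,y\in[0,1)^d$. Put
\[
q_\theta(t,x,y)=e^{-t\mu(\zeta)}K_{\zeta+\ii\theta}(t,x,y)\,\frac{\ph_\zeta(y)}{\ph_\zeta(x)} .
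\]
By \eqref{e:eig}, $q_0$ is a Markov transition density on $\T^d$ with invariant density $\ph_\zeta\ph^*_\zeta$. We have $q_0(1,\cdot,\cdot)\le C$, and therefore $|q_\theta(t,\cdot,\cdot)|\le q_0(t,\cdot,\cdot)\le C$ for all $t\ge1$. We will iterate the identity
\begin{equation}\label{e:CK}
q_\theta(t+1,x,y)=\int_{\T^d}q_\theta(1,x,z)\,q_\theta(t,z,y)\,dz,
\end{equation}
starting from a time in $[1,2)$. By \eqref{e:K},
\[
q_\theta(1,x,y)=e^{\ii\theta\cdot(y-x)}\sum_{m\in\Z^d}A_m(x,y)\,e^{\ii\theta\cdot m},
\]
where the $A_m$ are positive and do not depend on $\theta$. Since $u(1,\cdot,\cdot)$ is positive and continuous, there is $\delta\in(0,1)$ such that $A_m\ge\delta$ when $m$ is $0$ or a coordinate vector $e_j$.

In particular, $q_0(1,\cdot,\cdot)\ge\delta$. So each step of \eqref{e:CK} multiplies the oscillation of $q_0(t,\cdot,y)$ by at most $1-\delta$. The average of this function against the invariant density is $\ph_\zeta(y)\ph^*_\zeta(y)$. This proves \eqref{e:real}.

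Now choose $j$ with $\theta_j^2\ge\|\theta\|^2/d$. Split off the mass $\delta$ from each of $A_0$ and $A_{e_j}$, and apply the triangle inequality. Since $2-|1+e^{\ii s}|=4\sin^2(s/4)\ge s^2/\pi^2$ for $|s|\le\pi$, we get
\[
|q_\theta(1,x,y)|\le q_0(1,x,y)-2\delta+\delta\,|1+e^{\ii\theta_j}|\le q_0(1,x,y)-\frac{\delta\|\theta\|^2}{\pi^2d}.
\]
Integrating in $y$ gives
\begin{equation}\label{e:contr}
\int_{\T^d}|q_\theta(1,x,y)|\,dy\le1-c\|\theta\|^2\le e^{-c\|\theta\|^2}.
\end{equation}
So each step of \eqref{e:CK} multiplies $\sup_x|q_\theta(t,x,y)|$ by at most $e^{-c\|\theta\|^2}$. This proves \eqref{e:imag}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:llt}]
Extracting the term $m=0$ from the Fourier series \eqref{e:K}, we obtain
\begin{equation}\label{e:inv}
u(t,x,y)\,e^{\zeta\cdot(y-x)}=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-\ii\theta\cdot(y-x)}K_{\zeta+\ii\theta}(t,x,y)\,d\theta .
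\end{equation}
Together with \eqref{e:imag}, this gives (a).

For (b), by compactness it is enough to let $t\to\infty$ along a sequence, with $x$ and $\zeta$ depending on $t$ and with $\zeta$ tending to an arbitrary limit $\zeta_*$. Let $y=x+t\nabla\mu(\zeta)$ and $\Xi=D^2\mu(\zeta_*)$. Consider the entire functions
\[
F_t(\eta)=e^{-\eta\cdot(y-x)/\sqrt t}\;\frac{K_{\zeta+\eta/\sqrt t}(t,x,y)}{K_\zeta(t,x,y)},\qquad \eta\in\C^d .
\]
For real $\eta$, we use \eqref{e:real}, the continuity of the eigenfunctions in $\zeta$, and Taylor's formula. They give, locally uniformly in $\eta\in\R^d$,
\[
F_t(\eta)=\exp\Big[t\Big(\mu\Big(\zeta+\frac\eta{\sqrt t}\Big)-\mu(\zeta)-\nabla\mu(\zeta)\cdot\frac{\eta}{\sqrt t}\Big)\Big](1+o(1))\longrightarrow e^{\eta\cdot\Xi\eta/2}.
\]
By \eqref{e:K}, $|F_t(\eta)|\le F_t(\operatorname{Re}\eta)$, so the $F_t$ are locally uniformly bounded on $\C^d$. An entire function is determined by its values on $\R^d$, so Montel's theorem extends the convergence to $\C^d$. In particular,
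\[
F_t(\ii\theta)\to e^{-\theta\cdot\Xi\theta/2},\qquad\theta\in\R^d .
\]
By Lemma~\ref{l:two}, for large $t$,
\[
|F_t(\ii\theta)|\le Ce^{-c\|\theta\|^2},\qquad\theta\in[-\pi\sqrt t,\pi\sqrt t\,]^d .
\]
The limit obeys the same bound on all of $\R^d$, so $\Xi$ is positive definite. Rescaling \eqref{e:inv} and using dominated convergence, we find
\[
t^{d/2}\,\frac{u(t,x,y)\,e^{\zeta\cdot(y-x)}}{K_\zeta(t,x,y)}=\frac1{(2\pi)^d}\int_{[-\pi\sqrt t,\pi\sqrt t]^d}F_t(\ii\theta)\,d\theta\longrightarrow(2\pi)^{-d/2}(\det\Xi)^{-1/2}.
\]
By \eqref{e:real}, the denominator on the left is $e^{t\mu(\zeta)}\ph_\zeta(x)\ph^*_\zeta(y)(1+o(1))$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{t:inter}}\label{s:inter}

Let $n$ be the number of particles in a Borel set $U\subseteq\R^d$ at time $t$, and put $M_k(t,x)=\E_xn^k$. Then $M_1(t,\cdot)=P_t\one_U$ and, for $k\ge2$,
\begin{equation}\label{e:mom}
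M_k(t,x)=M_1(t,x)+\int_0^tP_s\Big[\alpha\sum_{i=1}^{k-1}\binom kiM_i(t-s,\cdot)\,M_{k-i}(t-s,\cdot)\Big](x)\,ds .
\end{equation}
Indeed, $n^k$ counts the ordered $k$-tuples of particles in $U$, and $n$ of these tuples are constant. Every other tuple has a last common ancestor, which splits at some time $s$ and place $z$. Suppose that the two offspring have $n'$ and $n''$ descendants in $U$ at time $t$. Then this split accounts for $(n'+n'')^k-(n')^k-(n'')^k$ tuples. Given the past, $n'$ and $n''$ are independent, with moments $M_i(t-s,z)$. Splits occur with mean intensity $\alpha(z)u(s,x,z)\,dz\,ds$, and \eqref{e:mom} follows. All terms are non-negative, so no finiteness has been assumed.

The next bound is used for all three theorems of Section~\ref{s:branch}.

\begin{lemma}\label{l:apriori}
Let $k\ge2$, $p\ge0$ and $A,R,\eps>0$. Let $\|\zeta\|\le R$, $\rho\in\R$, $y\in\R^d$, and put
\[
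h(t,x)=(1+t)^{-p}e^{\rho t+\zeta\cdot(x-y)} .
\]
Suppose that $M_1\le Ah$ on $[0,\infty)\times\R^d$, and that $\mu(j\zeta)\le j\rho-\eps$ for $2\le j\le k$. Then $M_j\le Ch^j$ on $[0,\infty)\times\R^d$ for $1\le j\le k$, with $C$ depending only on $k,p,A,R,\eps$ and the coefficients.
\end{lemma}

\begin{proof}
Let $2\le j\le k$ and $0\le s\le t$. By \eqref{e:exp} and the inequality $1+t\le(1+s)(1+t-s)$,
\begin{equation}\label{e:key}
P_s\big[h(t-s,\cdot)^j\big](x)\le C(1+s)^{jp}e^{-\eps s}\,h(t,x)^j .
\end{equation}
Now use induction on $j$ in \eqref{e:mom}. Since $\one_U=M_1(0,\cdot)^j\le A^jh(0,\cdot)^j$, the first term $P_t\one_U$ is at most $Ch^j$, by \eqref{e:key} with $s=t$. The second term is at most $Ch^j$ by the inductive hypothesis and \eqref{e:key} integrated over $s$.
\end{proof}

For $U=\cQ_y$ we have $\one_U(z)\le e^{\sqrt d\|\zeta\|}e^{\zeta\cdot(z-y)}$. So \eqref{e:exp} gives, with $C$ independent of $y$,
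\begin{equation}\label{e:M1}
M_1(t,x)\le Ce^{t\mu(\zeta)+\zeta\cdot(x-y)},\qquad t\ge0,\quad\|\zeta\|\le R .
\end{equation}

\subsection{Proof of part (a)}
Take $U=\cQ_{t\bv}$. The case $k=0$ is trivial. Theorem~\ref{t:kernel} gives $\gamma_1=-\Phi$, which is \eqref{e:closed} for $k=1$. Let $k\ge2$. Denote the right side of \eqref{e:closed} by $\Gamma$; the minimum exists by \eqref{e:super}. Also put
\[
S=\sup\big\{(1-\tau)\gamma_1(\bv_1)+\tau k\gamma_1(\bv_2):\ \tau\in(0,1),\ (1-\tau)\bv_1+\tau\bv_2=\bv\big\}.
\]
We will show that
\begin{equation}\label{e:chain}
S\le\liminf_{t\to\infty}\frac{\ln M_k(t,x)}t\le\limsup_{t\to\infty}\frac{\ln M_k(t,x)}t\le\Gamma\le S .
\end{equation}

\emph{The lower bound.} Fix $\tau,\bv_1,\bv_2$ as in the definition of $S$. Write $n=\sum_jn_j$, where $n_j$ counts the descendants of the $j$-th particle alive at time $(1-\tau)t$. Since $n^k\ge\sum_jn_j^k$, the Markov property and Jensen's inequality give
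\[
M_k(t,x)\ge\int_{\R^d}u\big((1-\tau)t,x,z\big)\,M_1(\tau t,z)^k\,dz .
\]
Restrict the integral to $z\in\cQ_{(1-\tau)t\bv_1}$. By Theorem~\ref{t:kernel}, uniformly on this cube, the first factor is $e^{(1-\tau)t\gamma_1(\bv_1)+o(t)}$ and the second is $e^{\tau tk\gamma_1(\bv_2)+o(t)}$. This proves the first inequality in \eqref{e:chain}.

\emph{The upper bound.} Fix $\zeta$, and take any $\rho$ with $k\rho>\max\{\mu(k\zeta),k\mu(\zeta)\}$. The convex function $s\mapsto\mu(s\zeta)-s\rho$ is negative at $s=1$ and at $s=k$, hence on $[1,k]$. By \eqref{e:M1}, Lemma~\ref{l:apriori} applies with $p=0$. It gives $M_k(t,x)\le Ce^{kt(\rho-\zeta\cdot\bv)}$. Minimizing over $\rho$ and $\zeta$ shows that the upper limit is at most $\Gamma$.

\emph{The bounds agree.} Let $\zeta$ be a minimizer in \eqref{e:closed}. It minimizes the maximum of the two smooth functions
\[
\Psi_1(\zeta)=\mu(k\zeta)-k\zeta\cdot\bv,\qquad\Psi_2(\zeta)=k\mu(\zeta)-k\zeta\cdot\bv .
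\]
So $0$ lies in the convex hull of the gradients of those $\Psi_i$ that attain the maximum at $\zeta$; otherwise some direction would decrease all of them. Hence there is $\tau\in[0,1]$ with
\[
(1-\tau)\nabla\Psi_1(\zeta)+\tau\nabla\Psi_2(\zeta)=0,\qquad\Gamma=(1-\tau)\Psi_1(\zeta)+\tau\Psi_2(\zeta).
\]
Put $\bv_1=\nabla\mu(k\zeta)$ and $\bv_2=\nabla\mu(\zeta)$. The first identity says that $(1-\tau)\bv_1+\tau\bv_2=\bv$. By \eqref{e:leg}, the second becomes
\[
\Gamma=(1-\tau)\big[\mu(k\zeta)-k\zeta\cdot\bv_1\big]+\tau k\big[\mu(\zeta)-\zeta\cdot\bv_2\big]=(1-\tau)\gamma_1(\bv_1)+\tau k\gamma_1(\bv_2).
\]
If $0<\tau<1$, this is at most $S$ by definition. If $\tau=0$ or $\tau=1$, it equals $\gamma_1(\bv)$ or $k\gamma_1(\bv)$. Both numbers are at most $S$, as we see by taking $\bv_1=\bv_2=\bv$ in the definition of $S$ and letting $\tau$ tend to an endpoint. This proves \eqref{e:chain}. So $\gamma_k(\bv)$ exists and equals $\Gamma=S$.

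\emph{The recursion.} By Jensen's inequality, $\gamma_j/j$ is non-decreasing in $j\ge1$. Since $n$ is an integer, $n\le n^k$. Therefore
\begin{equation}\label{e:order}
k\gamma_1\le\gamma_{k-1}+\gamma_1\le\gamma_k,\qquad\gamma_1\le\gamma_k .
\end{equation}
With $\bv_1=w/(1-\tau)$ and $\bv_2=(\bv-w)/\tau$, the bracket in \eqref{e:rec} is
\[
(1-\tau)\gamma_1(\bv_1)+\tau(\gamma_{k-1}+\gamma_1)(\bv_2).
\]
By the first inequality in \eqref{e:order}, its supremum is at least $S=\gamma_k(\bv)$. By the other two, it is at most $(1-\tau)\gamma_k(\bv_1)+\tau\gamma_k(\bv_2)$. This is at most $\gamma_k(\bv)$, because \eqref{e:closed} exhibits $\gamma_k$ as a minimum of affine functions, hence as a concave function. This proves \eqref{e:rec}. \qed

\subsection{Proof of part (b)}
Let $k\ge2$ and $\hat\zeta=\nabla\Phi(\bv)$. The function minimized in \eqref{e:closed} is at least $k(\mu(\zeta)-\zeta\cdot\bv)$. The latter has minimum $k\gamma_1(\bv)$, attained only at $\hat\zeta$. Hence
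\[
\gamma_k(\bv)=k\gamma_1(\bv)\quad\Longleftrightarrow\quad\mu(k\hat\zeta)\le k\mu(\hat\zeta).
\]
When this holds, \eqref{e:order} gives $k\gamma_1(\bv)\ge\gamma_1(\bv)$, so the condition $\gamma_1(\bv)\ge0$ is automatic. This proves \eqref{e:G}.

Since $\nabla\mu$ is a homeomorphism, $G_k$ is closed. It contains a neighborhood of $\bar\bv=\nabla\mu(0)$, because $\mu_0<k\mu_0$. The set $G_1=\{\Phi\le0\}$ is closed and contains $G_2$. The convex function $s\mapsto\mu(s\zeta)-s\mu(\zeta)$ vanishes at $s=1$. If it is non-positive at $k+1$, it is therefore non-positive at $k$, and so $G_{k+1}\subseteq G_k$. Finally, if $\zeta\ne0$, then $\mu(k\zeta)/k\to\infty$ by \eqref{e:super}. So $\nabla\mu(\zeta)\notin G_k$ for large $k$, and $\bigcap_kG_k=\{\bar\bv\}$. \qed

\section{Proof of Theorems \ref{t:total} and \ref{t:bulk}}\label{s:conv}

We first bound the functions $f_k$. Put $c_k=\sup f_k/k!$. By \eqref{e:exp} with $\zeta=0$, the definition \eqref{e:fk} gives
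\[
c_k\le\frac{\kappa}{k-1}\sum_{i=1}^{k-1}c_ic_{k-i},
\]
with $\kappa$ independent of $k$. By induction,
\begin{equation}\label{e:fbound}
0\le f_k\le k!\,\kappa^{k-1}c_1^k .
\end{equation}

Let $T\to\infty$ along a sequence. We treat two cases together.
\begin{itemize}
\item[(I)] $U=\R^d$ and $g_T=e^{\mu_0T}$. Put $y=\zeta=0$ and $p=0$.
\item[(II)] $U=\cQ_y$, where $y$ depends on $T$ and $y/T\to\bar\bv$, and $g_T=g(T,y-\bar\bv T)$. Put $\zeta=\nabla\Phi(y/T)$ and $p=d/2$.
\end{itemize}
In both cases $\zeta\to0$ and $g_T\to\infty$. Define
\[
m_k^T(s,z)=g_T^{-k}M_k(T-s,z)\quad\text{for }0\le s\le T,\qquad m_k^T(s,z)=0\quad\text{for }s>T .
\]
We claim that, for each $k\ge1$,
\begin{equation}\label{e:claim}
m_k^T(s,z)\to e^{-k\mu_0s}f_k(z)\quad\text{locally uniformly on }[0,\infty)\times\R^d .
\end{equation}
The sequences are arbitrary, so \eqref{e:claim} at $s=0$ gives the uniform limits in both theorems.

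\emph{The first moment.} In case (I), integrate \eqref{e:real}, for $\zeta=0$, over the torus in its last variable. In case (II), note that by \eqref{e:leg} the gradient of $(t,y)\mapsto t\Phi(y/t)$ is $(-\mu(\hat\zeta),\hat\zeta)$, where $\hat\zeta=\nabla\Phi(y/t)$. It tends to $(-\mu_0,0)$ as $y/t\to\bar\bv$. So, uniformly for bounded $(s,z)$ and $z'\in\cQ_y$,
\[
(T-s)\,\Phi\Big(\frac{z'-z}{T-s}\Big)=T\,\Phi\Big(\frac yT\Big)+\mu_0s+o(1).
\]
Theorem~\ref{t:kernel} then gives $u(T-s,z,z')=g_Te^{-\mu_0s}\ph_0(z)\ph_0^*(z')(1+o(1))$. Since $\int_{\cQ_y}\ph_0^*=1$, this proves \eqref{e:claim} for $k=1$.

\emph{A uniform bound.} Fix $k\ge2$, and apply Lemma~\ref{l:apriori} with $\rho=\mu(\zeta)$. Its constants can be chosen independent of $T$ for large $T$. Indeed, $j\mu(\zeta)-\mu(j\zeta)\to(j-1)\mu_0>0$ for $2\le j\le k$. The hypothesis $M_1\le Ah$ is \eqref{e:exp} in case (I). In case (II), it follows from Proposition~\ref{p:llt}(a) for $t\ge1$, and from \eqref{e:M1} for $t\le1$. By \eqref{e:leg}, $h(T,0)\le Cg_T$. Hence
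\begin{equation}\label{e:dom}
m_j^T(s,z)\le C\big[(1+s)^pe^{\zeta\cdot z-s\mu(\zeta)}\big]^j,\qquad 1\le j\le k .
\end{equation}

\emph{The inductive step.} Assume \eqref{e:claim} for all orders below $k$. Then, locally uniformly,
\[
B_T:=\alpha\sum_{i=1}^{k-1}\binom kim_i^Tm_{k-i}^T\ \longrightarrow\ B:=e^{-k\mu_0s}\,\alpha\sum_{i=1}^{k-1}\binom kif_if_{k-i}.
\]
For $s\le T$, equation \eqref{e:mom} reads
\begin{equation}\label{e:mT}
m_k^T(s,x)=g_T^{1-k}\,m_1^T(s,x)+\int_0^\infty P_{s'}\big[B_T(s+s',\cdot)\big](x)\,ds' .
\end{equation}
The first term tends to zero locally uniformly. With $B$ in place of $B_T$, the integral equals $e^{-k\mu_0s}f_k(x)$, by \eqref{e:fk} and because $P_{s'}$ acts on periodic functions through $K_0$. It remains to justify this replacement.

Choose $\delta>0$ so that $\mu(\omega)\le\frac54\mu_0$ for all $\omega\in\{-\delta,\delta\}^d$. Put
\[
H(s,z)=e^{-3\mu_0s/2}\sum_{\omega\in\{-\delta,\delta\}^d}e^{\omega\cdot z}\ \ge\ e^{-3\mu_0s/2+\delta\|z\|}.
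\]
Recall that $k\zeta\to0$ and $k\mu(\zeta)\to k\mu_0\ge2\mu_0$. So \eqref{e:dom} gives
\[
B_T/H\le Ce^{-\mu_0s/4-\delta\|z\|/2}
\]
for large $T$, and the same bound holds for $B/H$. Together with the locally uniform convergence, this shows that $\eps_T:=\sup|B_T-B|/H\to0$. By \eqref{e:exp}, replacing $B_T$ by $B$ changes the integral in \eqref{e:mT} by at most
\[
\eps_T\int_0^\infty P_{s'}\big[H(s+s',\cdot)\big](x)\,ds'\le C\eps_TH(s,x)\int_0^\infty e^{-\mu_0s'/4}\,ds' .
\]
This tends to zero locally uniformly, which proves \eqref{e:claim}.

\emph{The limit law.} Each moment of $e^{-\mu_0t}N(t,x)$ converges as $t\to\infty$. So these random variables are tight, their powers are uniformly integrable, and any weak limit point has the moments $f_k(x)$. By \eqref{e:fbound}, the series $\sum_kf_k(x)\lambda^k/k!$ has a positive radius of convergence. A distribution with this property is determined by its moments \cite[Theorem~30.1]{Bil}. This completes the proof of Theorems~\ref{t:total} and \ref{t:bulk}. \qed

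\end{document}
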